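\documentclass[10pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mc}{mc}

\begin{document}

\title{Sharp spectral thresholds for the hard-core model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Chen, Chen, Yin, and Zhang proved that Glauber dynamics for the hard-core model mixes rapidly at activities below $1/(|\lmin|-1)$, where $\lmin$ is the least adjacency eigenvalue. Bipartite graphs leave room to improve this by a factor $e$. We show that approximate counting is already $\mathsf{NP}$-hard at activity $(1+o(1))/|\lmin|$, even on regular graphs with arbitrarily large girth and the least eigenvalue of a random regular graph. For graphs with small codegrees we then locate the computational threshold as a function of both $\lmin$ and the maximum degree $\Delta$. It is asymptotic to $e/|\lmin|$ when $|\lmin|\ge 2\Delta/3$, and the constant falls continuously to $1$ as $|\lmin|/\Delta\to0$. These results come from a nonlinear eigenvalue condition which implies a spectral gap when it holds and produces hard instances when it fails.
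\end{abstract}

\maketitle

\section{Introduction}

A recurring goal in approximate counting is to find a simple parameter of an instance that decides whether its Gibbs distribution can be sampled efficiently. The standard test case is the \emph{hard-core model} on a graph $G=(V,E)$ at activity $\lambda>0$. It gives an independent set $\sigma$ probability
\[
\mu_{G,\lambda}(\sigma)=\frac{\lambda^{|\sigma|}}{Z_G(\lambda)},\qquad Z_G(\lambda)=\sum_\sigma\lambda^{|\sigma|}.
\]

When the parameter is the maximum degree $\Delta$, the answer is the tree uniqueness threshold $\lambda_c(\Delta)\sim e/\Delta$. Below it, $Z_G(\lambda)$ can be approximated in polynomial time~\cite{Wei06} and Glauber dynamics mixes rapidly~\cite{ALO20,CLV21}. Above it, approximation is intractable unless $\mathsf{NP}=\mathsf{RP}$~\cite{Sly10,SS14,GSV16}.

Eigenvalues carry finer information. Hayes~\cite{Hay06} proved rapid mixing up to roughly the reciprocal of the spectral radius. Chen, Chen, Chen, Yin, and Zhang~\cite{CCCYZ} discovered that the negative end of the spectrum suffices: if the adjacency matrix satisfies $\lmin(A_G)\ge-\Lambda$, then Glauber dynamics mixes rapidly for $\lambda<1/(\Lambda-1)$, whatever the degrees are. G\"obel, Jenssen, Michelen, Pappik, Perkins, and Schiller~\cite{GJMPPS} gave a short proof by a Bochner-type inequality, following Kondratiev, Kuna, and Ohlerich~\cite{KKO13}. On a random $\Delta$-regular graph one may take $\Lambda=2\sqrt{\Delta-1}+o(1)$~\cite{Fri08}, which gives rapid mixing up to about $1/(2\sqrt\Delta)$, far beyond uniqueness.

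What is the computational threshold for this new parameter? On a regular bipartite graph $\Lambda=\Delta$, and the spectral bound falls short of $\lambda_c(\Delta)$ by a factor $e$. This suggests that the threshold is $e/\Lambda$, so that the least eigenvalue simply replaces the maximum degree in Weitz's theorem.

We show that this guess is right for graphs with small codegrees when $\Lambda\ge2\Delta/3$, and wrong in general. When $\Lambda$ is much smaller than $\Delta$, the threshold is $(1+o(1))/\Lambda$. Thus the bound of~\cite{CCCYZ,GJMPPS} is asymptotically optimal among all efficient algorithms, unless $\mathsf{NP}=\mathsf{RP}$. Between these two regimes we give a variational formula for the threshold and prove both rapid mixing below it and hardness above it.

The factor $e$ can disappear for the following reason. At the uniqueness threshold a vertex is unblocked with probability about $1/e$, so its effective activity is $\lambda/e$. Suppose instead that a set $S$ is joined to a much larger set $B$ with many internal edges. The vertices of $B$ mostly block one another and rarely block $S$. Still, the density in $B$ falls when the density in $S$ rises, and this induces an attraction within $S$. The attraction can have nearly the full strength permitted by $\lmin$, while the vertices of $S$ keep nearly their full activity.

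The closest analogue is for the Ising model, where the spectral condition of Eldan, Koehler, and Zeitouni~\cite{EKZ22} is also a computational threshold~\cite{Kun24,GKK24}. Our hardness proof follows the strategy of encoding \textsc{Max-Cut} in coexisting phases of a random gadget~\cite{DFJ02,Sly10,SS14}. Our mixing proof combines the field dynamics of~\cite{CFYZ21,CE22} with concentration of the number of unblocked neighbors of a vertex. Concentration of this kind was used below uniqueness on graphs of large girth in~\cite{EHSVY}, and bounding a covariance matrix through a linearized mean-field equation is familiar from spin glasses~\cite{EG24}. See~\cite{CL26} for a recent local-to-global principle on graphs of girth five.

\subsection*{Main results}

We use continuous-time Glauber dynamics and allow each vertex its own activity $\lambda_v\geq 0$. An occupied vertex is vacated at rate $1$. A vertex $v$ is added at rate $r_v(\sigma)$, which is $\lambda_v$ if $v$ and all its neighbors are unoccupied and $0$ otherwise. With $D_v^+f(\sigma)=f(\sigma\cup\{v\})-f(\sigma)$ and $D^-_vf(\sigma)=f(\sigma\setminus\{v\})-f(\sigma)$, the Dirichlet form is
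\[
\cE(f)=\E\sum_{v\in V}r_v(\sigma)\,(D_v^+f(\sigma))^2=\E\sum_{v\in\sigma}(D_v^-f(\sigma))^2 .
\]
The \emph{spectral gap} is the infimum of $\cE(f)/\Var(f)$ over non-constant $f$. For $\lambda\le1/2$, a gap bounded below gives mixing time $O(|V|^2\log(1/\lambda))$ for the discrete-time chain~\cite{GJMPPS}.

The criterion of \cite[Theorem~1.9]{CCCYZ}, in the form of \cite[Theorem~1.2]{GJMPPS}, gives a gap of at least $\delta\in(0,1)$ if $(1-\delta)R_\sigma+R_\sigma(I+A_G)R_\sigma\succeq0$ for every $\sigma$, where $R_\sigma=\diag(r_v(\sigma))$. In particular,
\begin{equation}\label{eq:bochner}
\lmin(A_G)\ge-\Lambda\ \text{ and }\ \max_v\lambda_v\le(1-\delta)/\Lambda\quad\Longrightarrow\quad\text{the spectral gap is at least }\delta .
\end{equation}

We say that \emph{counting is hard} at activity $\lambda$ on a class of graphs if, for some $\xi>0$, it is $\mathsf{NP}$-hard to approximate $Z_G(\lambda)$ within a factor $e^{\xi|V|}$ for $G$ in the class. Our first result complements~\eqref{eq:bochner}.

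\begin{theorem}\label{thm:least}
For every $\eps\in(0,1)$, all sufficiently large $\Lambda$, and all $\lambda\ge(1+\eps)/\Lambda$, counting is hard at activity $\lambda$ on graphs with $\lmin(A_G)\ge-\Lambda$.
\end{theorem}

Consequently the matrix criterion above cannot be relaxed to any fixed $\delta<0$. The hard instances can also be made to look locally like random regular graphs.

\begin{theorem}\label{thm:regular}
For every $\eps\in(0,1)$ there are $\Delta_0,\lambda_0>0$ with the following property. Let $\Delta\ge\Delta_0$, $g\ge3$, $\nu>0$, and
\[
\frac{1+\eps}{2\sqrt\Delta}\le\lambda\le\lambda_0 .
\]
Then counting is hard at activity $\lambda$ on $\Delta$-regular graphs of girth at least $g$ with $\lmin(A_G)\ge-2\sqrt{\Delta-1}-\nu$.
\end{theorem}

This does not decide the conjecture, recalled in~\cite{GJMPPS}, that random regular graphs mix rapidly up to the reconstruction threshold. It shows that any constant-factor improvement on $1/(2\sqrt\Delta)$ must use more than their degree, local structure, and least eigenvalue. We note that our instances have large positive eigenvalues and so are not expanders.

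Next we treat the two parameters together. Let $\cG(\Delta,\Lambda)$ be the class of graphs with maximum degree at most $\Delta$ and $\lmin(A_G)\ge-\Lambda$. The \emph{codegree} of two distinct vertices is their number of common neighbors.

\begin{theorem}\label{thm:diagram}
There is a continuous nondecreasing function $c:[0,1]\to[1,e]$, given by~\eqref{eq:c} below, with $c(0)=1$ and $c(a)=e$ for $a\ge2/3$, such that the following holds. For every $\eps\in(0,1)$ there are $\Lambda_0,\zeta,\gamma>0$ such that, whenever $\Delta\ge\Lambda\ge\Lambda_0$:
\begin{enumerate}[(i)]
\item if $\lambda\le(1-\eps)\,c(\Lambda/\Delta)/\Lambda$, then the spectral gap is at least $\gamma$ on every graph in $\cG(\Delta,\Lambda)$ with codegrees at most $\zeta\Delta$;
\item if $\lambda\ge(1+\eps)\,c(\Lambda/\Delta)/\Lambda$, then counting is hard at activity $\lambda$ on graphs in $\cG(\Delta,\Lambda)$ of girth at least $5$.
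\end{enumerate}
\end{theorem}

Part (i) gives rapid mixing beyond uniqueness as soon as $\Lambda/\Delta$ is bounded away from $1$, whereas~\eqref{eq:bochner} needs $\Lambda/\Delta<1/e$. We have not optimized the constant $2/3$.

Both parts come from one condition. Let $W$ be a symmetric matrix with nonnegative entries. Call a vector $p\ge0$ \emph{unstable} if $I+P^{1/2}WP^{1/2}$ has a negative eigenvalue, where $P=\diag(p)$, and define
\[
\lambda_*(W)=\inf\Bigl\{\max_i\,p_i\,e^{(Wp)_i}\ :\ p\text{ is unstable}\Bigr\}\in(0,\infty].
\]
Without the exponential factor this would be $1/|\lmin(W)|$. The factor accounts for blocking: $p_v e^{(A_Gp)_v}=\lambda_v$ is the mean-field equation for the occupation probabilities. Note that $\lambda_*(tW)=\lambda_*(W)/t$. We write $\|W\|_\infty$ for the largest row sum of $W$.

\begin{theorem}\label{thm:mix}
For all $K\ge1$ and $\delta\in(0,1)$ there are $\zeta,\gamma>0$ with the following property. Let $G$ have degrees at most $\Delta$ and codegrees at most $\Delta_2$, where $\Delta_2\ge1$. If
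\[
\lambda\Delta\le K,\qquad\lambda\Delta_2\le\zeta,\qquad\text{and}\qquad\lambda\le(1-\delta)\lambda_*(A_G),
\]
then the spectral gap at activity $\lambda$ is at least $\gamma$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Let $W$ be a symmetric nonnegative matrix with $\lambda_*(W)<1$, and let $\eta>0$. There is $\lambda_0>0$ such that, for all $\lambda\le\lambda_0$ and all $g$, counting is hard at activity $\lambda$ on graphs of girth at least $g$ in
\[
\cG\left(\frac{\|W\|_\infty+\eta}{\lambda},\ \frac{|\lmin(W)|+\eta}{\lambda}\right).
\]
\end{theorem}

The function in Theorem~\ref{thm:diagram} is
\begin{equation}\label{eq:c}
c(a)=\inf\bigl\{\lambda_*(W)\ :\ \lmin(W)\ge-1,\ a\|W\|_\infty\le1\bigr\},
\end{equation}
where $W$ ranges over symmetric nonnegative matrices of all sizes.

\begin{proposition}\label{prop:c}
The function $c$ is continuous and nondecreasing on $[0,1]$, with $c(0)=1$ and $c(a)=e$ for $a\in[2/3,1]$.
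\end{proposition}

We first derive Theorems~\ref{thm:least} and~\ref{thm:diagram} from these three statements.

\begin{proof}[Proof of Theorems~\ref{thm:least} and~\ref{thm:diagram}]
Put $a=\Lambda/\Delta$. For (i), choose $a_0>0$ with $c(a_0)\le1+\eps$. If $a\le a_0$, then $\lambda\le(1-\eps^2)/\Lambda$ and~\eqref{eq:bochner} applies. If $a>a_0$, then $\lambda\Delta\le e/a_0$, and taking $W=A_G/\Lambda$ in~\eqref{eq:c} shows that $\lambda_*(A_G)\ge c(a)/\Lambda$. So Theorem~\ref{thm:mix} applies with $\Delta_2=\zeta\Delta$, once $\zeta$ is small and $\Lambda_0\ge1/\zeta$.

For (ii), choose a finite set of points $a'\in(0,1]$ such that each $a\in[0,1]$ has some $a'\ge a$ with $c(a')\le(1+\eps/4)c(a)$. For each $a'$ put $c'=(1+\eps/4)c(a')$. Rescaling a matrix from~\eqref{eq:c} gives $W$ with $\lambda_*(W)<1$, $\lmin(W)\ge-c'$ and $\|W\|_\infty\le c'/a'$. Apply Theorem~\ref{thm:hard} to these matrices with $\eta=\eps/4$, and let $\lambda_0$ be the smallest resulting constant. Since $c'+\eta\le(1+\eps)c(a)\le\lambda\Lambda$, the hard instances lie in $\cG(\Delta,\Lambda)$. This proves (ii) for $\lambda\le\lambda_0$.

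For $\lambda>\lambda_0$ it suffices to find hard instances of girth at least $5$ whose degrees are bounded in terms of $\eps$, and to take $\Lambda_0$ larger than this bound. The independence number of a cubic graph on $n$ vertices is $\mathsf{NP}$-hard to approximate within a small constant times $n$~\cite{AK00}. Subdividing each edge twice raises it by exactly the number of edges and makes the girth at least $9$. For $\lambda\ge1$, $\log Z_G(\lambda)$ is within $|V|\log2$ of the independence number times $\log\lambda$, so this covers all $\lambda$ above an absolute constant $\lambda_1$. For $\lambda_0<\lambda\le\lambda_1$, attaching $j$ leaves to every vertex simulates the activity $\lambda'=\lambda(1+\lambda)^{-j}$. A bounded $j$ gives $\lambda_0/(1+\lambda_1)\le\lambda'\le\lambda_0$, and the case $a'=1$ supplies hard instances of degree at most $5/\lambda'$.

Theorem~\ref{thm:least} follows from (ii), applied with $\eps/3$ and with $\Delta$ so large that $c(\Lambda/\Delta)\le1+\eps/3$.
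\end{proof}

\section{Proof of Theorem~\ref{thm:mix}}

We consider all activity vectors $(\lambda_v)\in[0,\lambda]^V$ at once, deleting any vertex of activity zero. Let $x_v$ indicate that $v$ is occupied and let $y_v$ indicate that no neighbor of $v$ is occupied. Put
\[
\theta_v=\frac{\lambda_v}{1+\lambda_v},\qquad \pi_v=\E y_v,\qquad p_v=\E x_v=\theta_v\pi_v,\qquad\|a\|_p^2=\sum_vp_va_v^2 .
\]
Any $k$ vertices are all unoccupied with probability at least $(1+\lambda)^{-k}$, so $\pi_v\ge e^{-K}$. Call the activity vector \emph{$C$-spectrally independent} if $\Var(\sum_vb_vx_v)\le C\|b\|_p^2$ for all $b$.

The key step is that an arbitrarily poor spectral gap implies spectral independence with a constant that does not depend on the gap.

\begin{lemma}\label{lem:gap-to-si}
There is $C=C(K,\delta)$ such that the following holds for every $\Gamma>0$, provided that $\zeta$ is small in terms of $K,\delta,\Gamma$. Every activity vector in $[0,\lambda]^V$ with spectral gap at least $1/\Gamma$ is $C$-spectrally independent.
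\end{lemma}

\begin{proof}
Write $A=A_G$. Fix a vertex $u$ and consider $S=\sum_{v\sim u}c_vy_v$. Adding a vertex $w$ changes only the terms with $v\sim w$. There are at most $\Delta_2$ of them if $w\ne u$, and at most $\Delta$ if $w=u$. The Poincar\'e inequality and Cauchy--Schwarz give
\begin{equation}\label{eq:local}
\Var\Bigl(\sum_{v\sim u}c_vy_v\Bigr)\le\Gamma\lambda(\Delta_2\Delta+\Delta)\sum_{v\sim u}c_v^2\le2\Gamma K\Delta_2\sum_{v\sim u}c_v^2 .
\end{equation}

We first bound the marginals. Take $c_v=\theta_v$, so that $0\le S\le K$, $\E S=(Ap)_u$ and $\Var S\le2\Gamma K^2\zeta$. Condition on the configuration outside the neighborhood $N(u)$, and let $X$ be the set of vertices of $N(u)$ that it leaves unblocked. Then $y_u=1$ with conditional probability $1/Z_{G[X]}$. The graph $G[X]$ has degrees at most $\Delta_2$, so adding its vertices one at a time gives
\[
Z_{G[X]}\ge\prod_{v\in X}\bigl(1+\lambda_v(1+\lambda)^{-\Delta_2}\bigr)\ge\exp\Bigl(e^{-\zeta}\sum_{v\in X}\theta_v\Bigr)\ge\exp(e^{-\zeta}S)\ge e^{S-\zeta K}.
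\]
Hence $\pi_u\le e^{\zeta K}\bigl(e^{-(Ap)_u}+\sqrt{\Var S}\bigr)$. Choose $\eta=\eta(K,\delta)\in(0,1)$ with $(1+\eta)^2e^{\eta K}(1-\delta)<1$. For small $\zeta$ we obtain $p_ue^{(Ap)_u}\le(1+\eta)\lambda$. The vector $p'=(1+\eta)p$, extended by zero to deleted vertices, then satisfies $p'_ue^{(Ap')_u}<\lambda_*(A)$ for all $u$. So $p'$ is not unstable, and
\begin{equation}\label{eq:stable}
I+P^{1/2}AP^{1/2}\succeq\frac{\eta}{1+\eta}I\succeq\frac\eta2I .
\end{equation}

We now bound the variance of $\sum_vb_vx_v$. By~\eqref{eq:stable} we can write $b=(I+AP)a$ with $\|a\|_p\le2\|b\|_p/\eta$. Then $\sum_vb_vx_v=F_1+F_2$, where
\[
F_1=\sum_va_v(x_v-\theta_vy_v),\qquad F_2=\sum_va_v\theta_v\Bigl(y_v+\pi_v\sum_{u\sim v}x_u\Bigr).
\]
The variable $\chi_v=x_v-\theta_vy_v$ has mean zero given the configuration off $v$. Thus $\E\chi_u\chi_v=0$ for distinct non-adjacent $u,v$. For adjacent $u,v$ we have $x_vy_u=0$, so $\E\chi_u\chi_v=-\theta_u\E y_u\chi_v=\theta_u\theta_v\E y_uy_v$. Finally $\E\chi_v^2\le p_v$. Therefore
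\[
\Var F_1\le\|a\|_p^2+\sum_{u,v}A_{uv}\theta_u\theta_v|a_ua_v|\le(1+Ke^K)\|a\|_p^2 .
\]
Whenever $w$ can be added to the configuration,
\[
D_w^+F_2=\sum_{v\sim w}a_v\theta_v(\pi_v-y_v).
\]
The right side has mean zero. So the Poincar\'e inequality, followed by~\eqref{eq:local}, gives
\[
\Var F_2\le\Gamma\lambda\sum_w2\Gamma K\Delta_2\sum_{v\sim w}a_v^2\theta_v^2\le2\Gamma^2K^2e^K\zeta\,\|a\|_p^2\le\|a\|_p^2
\]
for small $\zeta$. The lemma follows with $C=8(2+Ke^K)/\eta^2$.
\end{proof}

The converse implication is the field dynamics argument of~\cite{CFYZ21,CE22}. We include the proof in the form we need.

\begin{lemma}\label{lem:si-to-gap}
Let $t\in(0,1]$. If every activity vector in $[0,t\lambda]^V$ is $C$-spectrally independent, then each of them has spectral gap at least $\frac12(2K)^{-C}$.
\end{lemma}

\begin{proof}
Sample $\sigma$ and give its elements independent exponential clocks of rate $1$. Let $\tau_s$ be the set of elements whose clocks have rung by time $s$. Given the history up to time $s$, the set $\sigma\setminus\tau_s$ has the hard-core law with activities $e^{-s}\lambda_v$ on the vertices neither in nor adjacent to $\tau_s$. Write $\E_s,\Var_s,\Cov_s$ for this conditional law and $p_v(s)$ for its marginals.

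The vertex $v$ joins $\tau_s$ at rate $p_v(s)$, and the martingale $\E_sf$ then jumps by $\Cov_s(f,x_v)/p_v(s)$. Hence
\[
-\frac{d}{ds}\E\Var_s f=\E\sum_{v:\,p_v(s)>0}\frac{\Cov_s(f,x_v)^2}{p_v(s)}\le C\,\E\Var_sf ,
\]
where the inequality is the dual form of spectral independence. At the time $s$ with $e^s=2K$, all activities are at most $1/(2\Delta)$, so the conditional law has gap at least $1/2$ by~\eqref{eq:bochner}. Thus
\[
\Var f\le(2K)^C\,\E\Var_sf\le2(2K)^C\,\E\sum_{v\in\sigma\setminus\tau_s}(D_v^-f)^2\le2(2K)^C\cE(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Take $C$ from Lemma~\ref{lem:gap-to-si}, put $\gamma=\frac12(2K)^{-C}$, and choose $\zeta$ for $\Gamma=2/\gamma$. Let $\Psi(t)$ be the infimum of the spectral gaps over $[0,t\lambda]^V$. Multiplying all activities by $\rho\ge1$ changes each probability by a factor at most $\rho^{|V|}$, so $\Psi$ is continuous on $(0,1]$. By~\eqref{eq:bochner}, $\Psi(1/(2K))\ge1/2\ge\gamma$. The two lemmas show that $\Psi(t)\ge\gamma/2$ implies $\Psi(t)\ge\gamma$. Hence $\Psi$ takes no value in $[\gamma/2,\gamma)$, and $\Psi(1)\ge\gamma$.
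\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

For a symmetric nonnegative $m\times m$ matrix $W$ and $b\in(0,1]^m$, define the mean-field free energy
\[
\Phi_{W,b}(x)=\sum_ix_i\Bigl(1+\log\frac{b_i}{x_i}\Bigr)-\frac12x^{\mathsf T}Wx,\qquad M(W,b)=\max_{x\ge0}\Phi_{W,b}(x).
\]
Every maximizer has positive entries and satisfies $x_ie^{(Wx)_i}=b_i$. In particular $x\le b$. We begin by turning a local instability into two competing global maxima.

\begin{lemma}\label{lem:coexist}
If $\lambda_*(W)<1$, then $\Phi_{W,b}$ has more than one maximizer for some $b\in(0,1)^m$.
\end{lemma}

\begin{proof}
Let $U=(0,1)^m$, let $B(x)=(x_ie^{(Wx)_i})_i$, and let $\Omega=\{x>0:B(x)\in U\}$. The set $\Omega$ is connected, since it is preserved when coordinates are decreased to smaller positive values. By hypothesis it contains an unstable vector $p$, after a small perturbation of any zero entries.

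Suppose that each $b\in U$ has a unique maximizer $X(b)$. Then $X:U\to\Omega$ is continuous by compactness, and injective because $B\circ X$ is the identity. By invariance of domain, $X(U)$ is open. It is also closed in $\Omega$, being the set of fixed points of $X\circ B$. Thus $X(U)=\Omega$, and $p$ maximizes $\Phi_{W,B(p)}$. But the Hessian at $p$ is $-W-P^{-1}$, which has a positive eigenvalue.
\end{proof}

Fix such a $b$. After relabeling,, the first coordinates of the maximizers have minimum $\alpha$ and maximum $\beta>\alpha$. Put $\bar x=(\alpha+\beta)/2$ and $\omega=(\beta-\alpha)/2$. Given a cubic graph $F$ on $n$ vertices and a small $\kappa>0$, let
\[
W_F=I\otimes W+\kappa A_F\otimes e_1e_1^{\mathsf T}.
\]
Let $b_F$ consist of $n$ copies of $b$, with $b_1$ replaced by $b_1e^{3\kappa\bar x}<1$. Write $\mc(F)$ for the size of a maximum cut.

\begin{lemma}\label{lem:maxcut}
For every $\eta_1>0$ and all sufficiently small $\kappa$, every cubic graph $F$ satisfies
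\[
\bigl|M(W_F,b_F)-nM(W,b)-\tfrac32\kappa(\bar x^2-\omega^2)n-2\kappa\omega^2\mc(F)\bigr|\le3\kappa\eta_1n .
\]
\end{lemma}

\begin{proof}
For $x=(x^v)_{v\in V(F)}$ with $x^v\in[0,1]^m$,
\[
\Phi_{W_F,b_F}(x)=\sum_v\Phi_{W,b}(x^v)-\kappa\sum_{uv\in E(F)}(x_1^u-\bar x)(x_1^v-\bar x)+\tfrac32\kappa\bar x^2n .
\]
For the lower bound, take each $x^v$ to be a maximizer with first coordinate $\alpha$ or $\beta$, according to a maximum cut. For the upper bound, compactness gives a constant $C$ such that
\[
\operatorname{dist}(y_1,[\alpha,\beta])\le\eta_1+C\bigl(M(W,b)-\Phi_{W,b}(y)\bigr)\qquad\text{for all }y\in[0,1]^m .
\]
Moving each $x_1^v$ to the nearest point of $[\alpha,\beta]$ changes the edge sum by at most $3\sum_v\operatorname{dist}(x_1^v,[\alpha,\beta])$. If $3\kappa C\le1$, the deficit in the first sum absorbs this change, up to $3\kappa\eta_1n$. The edge sum is multilinear, so its minimum over $[\alpha,\beta]^n$ is attained at a corner and equals $\omega^2(\frac32n-2\mc(F))$.
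\end{proof}

Next we realize the mean-field problem on a graph. An \emph{$N$-lift} of a loopless multigraph replaces each vertex by $N$ vertices and each edge by a perfect matching. We use two facts about uniformly random $N$-lifts of a fixed multigraph as $N\to\infty$.
\begin{enumerate}[(L1)]
\item For each $g$, the lift has girth at least $g$ with probability bounded away from zero, since its short cycle counts are asymptotically independent and Poisson~\cite{GJR10}.
\item If the base is $d$-regular with $d\ge3$, then with high probability all eigenvalues not inherited from the base have absolute value at most $2\sqrt{d-1}+o(1)$~\cite{BC19}.
\end{enumerate}

\begin{lemma}\label{lem:realize}
Fix $k\ge1$, a finite set $\mathcal W\subset(0,\infty)$, and $\eta_2>0$. There are $C,\lambda_0>0$ such that for all $\lambda\le\lambda_0$ and all $g$ there is $N$ with the following property. Let $T$ be a symmetric matrix indexed by a set $J$, with zero diagonal, entries in $\mathcal W\cup\{0\}$, and at most $k$ nonzero entries per row. Then one can construct in polynomial time a graph $H$ of girth at least $g$, with parts $\{i\}\times[N]$ for $i\in J$, such that:
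\begin{enumerate}[(a)]
\item each vertex of part $i$ has exactly $d_{ij}=2\lfloor T_{ij}/(2\lambda)\rfloor$ neighbors in part $j$;
\item $A_H$ has norm at most $C/\sqrt\lambda$ on the vectors that sum to zero on every part;
\item $\bigl|\log Z_H(\lambda)-\lambda N\,M(T,\one)\bigr|\le\eta_2\lambda N|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implicit constants depend only on $k$ and $\mathcal W$. Let $q=k^2+1$ and $d_w=2\lfloor w/(2\lambda)\rfloor$. Form a base multigraph on $[q]$ with a bundle of $d_w$ parallel edges between $s$ and $t$, for each pair $s\ne t$ and each $w\in\mathcal W$. Take a random $N$-lift with fibers $V_1,\dots,V_q$, and let $B_{stw}$ be the lift of a bundle.

Let $\eta_3>0$ be small. We claim that if $\lambda_0$ is small, then with high probability the following holds. For any $t$, any family of at most $k$ distinct indices $s\ne t$, any weights $w_s\in\mathcal W$, and any sets $X_s\subseteq V_s$ with $|X_s|\le\lceil\lambda N\rceil$, at most
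\begin{equation}\label{eq:cover}
N\Bigl(\exp\Bigl(-\sum_sd_{w_s}|X_s|/N\Bigr)+\eta_3\Bigr)
\end{equation}
vertices of $V_t$ have no $B_{stw_s}$-neighbor in any $X_s$. Indeed, the expected number of such vertices is $N\prod_s(1-|X_s|/N)^{d_{w_s}}$. Expose the $O(N)$ relevant matching edges one at a time. A switching shows that the martingale increments are at most $1$, so by Azuma's inequality the failure probability is $\exp(-\Omega(\eta_3^2N))$. There are only $\exp(O(\lambda N\log(1/\lambda)))$ choices of sets, which proves the claim.

By (L1) and (L2), for large $N$ we may fix a lift that satisfies~\eqref{eq:cover}, has girth at least $\max(g,2q)$, and in which each $B_{stw}$ has second singular value at most $3\sqrt{d_w}$. This lift does not depend on $T$.

Color $J$ greedily with $q$ colors so that indices within distance two in the support of $T$ get different colors. Write $j\prec i$ if $j$ has a smaller color than $i$. When $T_{ij}=w>0$ and $i,j$ have colors $s,t$, join parts $i$ and $j$ by a copy of $B_{stw}$. The resulting graph $H$ has a locally injective homomorphism to the lift, so its girth is at least that of the lift. Properties (a) and (b) are immediate.

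For the upper bound in (c), consider independent sets with $\lambda Nz_i$ vertices in part $i$, and put $x_i=\min(z_i,1)$. Choose these vertices part by part, in order of color. Applying~\eqref{eq:cover} to subsets of the earlier choices shows that at most $Nu_i$ vertices are available in part $i$, where
\[
u_i=\min\Bigl\{1,\ \exp\Bigl(-\sum_{j\prec i}\lambda d_{ij}x_j\Bigr)+\eta_3\Bigr\},\qquad\log u_i\le-\sum_{j\prec i}T_{ij}x_j+O(\lambda+\eta_3).
\]
The choices in part $i$ have total weight at most $\exp\bigl(\lambda Nz_i(1+\log(u_i/z_i))\bigr)$. This expression decreases for $z_i\ge u_i$, so we may replace $z_i$ by $x_i$. Summing over the possible sizes gives
\[
\log Z_H(\lambda)\le|J|\log(N+1)+\lambda N\bigl(M(T,\one)+O(\lambda+\eta_3)|J|\bigr).
\]

For the lower bound, let $x\in(0,1]^J$ be a maximizer, and now put $u_i=\prod_{j\prec i}(1-\lambda x_j)^{d_{ij}}$. Process the parts in order of color. In part $i$, select each vertex that has no selected neighbor independently with probability $\rho_i=\lambda x_i/u_i=O(\lambda)$. Whether a vertex is selected depends only on the coins along color-decreasing paths from it. As the girth is at least $2q$, these sets of coins are disjoint for distinct earlier neighbors of any vertex. By induction, a vertex of part $i$ is available with probability $u_i$ and selected with probability $\lambda x_i$. The resulting random independent set therefore has entropy at least $N\sum_iu_i\rho_i(\log(1/\rho_i)+1-\rho_i)$. The Gibbs variational principle gives
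\[
\log Z_H(\lambda)\ge\lambda N\sum_ix_i\Bigl(1+\log\frac{u_i}{x_i}-\rho_i\Bigr)\ge\lambda N\bigl(M(T,\one)-O(\lambda)|J|\bigr).
\]
Taking $\eta_3$ small, then $\lambda_0$ small, and then $N$ large proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
There is $\xi_0>0$ such that it is $\mathsf{NP}$-hard to approximate $\mc(F)$ within $\xi_0n$ on cubic graphs~\cite{AK00}. By Lemma~\ref{lem:maxcut}, we may fix $\kappa<\eta/6$ and $\xi_1>0$ so that it is $\mathsf{NP}$-hard to approximate $M(W_F,b_F)$ within $\xi_1n$.

It remains to remove the diagonal of $W_F$ and the weights $b_F$. For a large integer $Q$, replace each index $i$ by $\lceil Q(b_F)_i\rceil\le Q$ copies. Define $T$ by giving weight $(W_F)_{ij}/Q$ to each pair of distinct copies of $i$ and $j$, including when $i=j$. Apart from its zero diagonal, $T$ is a principal submatrix of $W_F\otimes\one\one^{\mathsf T}/Q$. Hence
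\[
\|T\|_\infty\le\|W\|_\infty+3\kappa,\qquad\lmin(T)\ge-|\lmin(W)|-3\kappa-\|W\|_\infty/Q .
\]
Suppose that the entries of $y$ lie in $[0,1]$ and sum to $Qx_i$ over the copies of $i$. Then $y^{\mathsf T}Ty=Qx^{\mathsf T}W_Fx+O(n)$, and the entropy term is largest when these entries are equal. It follows that
\[
M(T,\one)=Q\,M(W_F,b_F)+O(n),
\]
with a constant independent of $Q$ and $F$.

Fix $Q$ large and apply Lemma~\ref{lem:realize} with $\eta_2$ small. The parameters $k$ and $\mathcal W$ do not depend on $F$. By (c), there is $\xi>0$, independent of $\lambda$, $g$ and $N$, such that
\begin{equation}\label{eq:hard}
\text{it is $\mathsf{NP}$-hard to approximate }\log Z_H(\lambda)\text{ within }\xi\lambda|V(H)| .
\end{equation}
By (a), the degrees of $H$ are at most $\|T\|_\infty/\lambda$, and on vectors constant on parts $A_H$ has least eigenvalue at least $\lmin(T)/\lambda-2k$. Together with (b), this places $H$ in the required class when $\lambda_0$ is small.
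\end{proof}

\section{Proof of Proposition~\ref{prop:c}}

The first lemma makes precise the attraction described in the introduction.

\begin{lemma}\label{lem:c0}
We have $c(0)=1$.
\end{lemma}

\begin{proof}
If $\lmin(W)\ge-1$, then every unstable vector has an entry larger than $1$, so $c(0)\ge1$. For the converse, let $v=(1,L,\dots,L)$ have coordinates $0,1,\dots,m$, and put
\[
W=vv^{\mathsf T}-e_0e_0^{\mathsf T}.
\]
This matrix is nonnegative and $\lmin(W)\ge-1$. Given $\eta>0$, set
\[
p=\Bigl(1+\eta,\frac{\eta}{Lm},\dots,\frac{\eta}{Lm}\Bigr),\qquad f=\Bigl(1,-\frac1{Lm},\dots,-\frac1{Lm}\Bigr).
\]
Since $v^{\mathsf T}f=0$,
\[
f^{\mathsf T}(W+P^{-1})f=-1+\frac1{1+\eta}+\frac1{L\eta}.
\]
Fix $L$ large enough that this is negative, so that $p$ is unstable. We have $p_0e^{(Wp)_0}=(1+\eta)e^\eta$. For $j\ge1$ we have $p_je^{(Wp)_j}=\eta e^{L(1+2\eta)}/(Lm)$, which is at most $1$ for large $m$. Now let $\eta\to0$.
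\end{proof}

This construction needs large row sums. When the row sums are small, blocking restores the factor $e$.

\begin{lemma}\label{lem:c23}
We have $c(2/3)\ge e$.
\end{lemma}

\begin{proof}
Let $\lmin(W)\ge-1$ and $\|W\|_\infty\le3/2$, and suppose that $p_ie^{(Wp)_i}<e$ for all $i$. We show that $p$ is not unstable. We may assume $p>0$. Define
\[
r_i=\sqrt{p_i},\qquad h_i=1-\log p_i,\qquad\varphi_i=\min(1,\tfrac32r_i),\qquad\alpha_{ij}=\frac{p_j}{h_i}+\frac23(1-\varphi_i^2).
\]
Then $(Wp)_i<h_i\le1/p_i$, and so $\sum_jW_{ij}\alpha_{ij}\le2-\varphi_i^2$. We claim that
\begin{equation}\label{eq:pair}
(2r_ir_j-\varphi_i\varphi_j)^2\le\alpha_{ij}\alpha_{ji}.
\end{equation}
This proves the lemma, since for every vector $z$ it gives
\[
2\sum_{i,j}W_{ij}r_ir_jz_iz_j\ge\sum_{i,j}W_{ij}\varphi_i\varphi_jz_iz_j-\sum_{i,j}W_{ij}\alpha_{ij}z_i^2\ge-\sum_i\varphi_i^2z_i^2-\sum_i(2-\varphi_i^2)z_i^2=-2\|z\|^2 .
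\]

If $r_i,r_j\ge2/3$, then $\rho=r_ir_j\ge4/9$ satisfies $|2\rho-1|\le\rho^2$, while $\alpha_{ij},\alpha_{ji}\ge\rho^2$. So~\eqref{eq:pair} holds. For the other cases, note that $r_j\le2/3$ implies
\begin{equation}\label{eq:alpha}
\alpha_{ji}\ge p_ip_j+\tfrac32(\tfrac49-p_j)\ge\tfrac49\min(p_i,\tfrac32).
\end{equation}
If $r_i,r_j\le2/3$, the left side of~\eqref{eq:pair} is $p_ip_j/16$ and the right side is at least $16p_ip_j/81$.

Finally let $r_j\le2/3\le r=r_i$. By~\eqref{eq:alpha} it suffices to show that $h_i(2r-\frac32)^2\le\frac49\min(r^2,\frac32)$. If $r^2\le3/2$, this follows from $h_i\le r^{-2}$ and $|2r-\frac32|\le\frac23r^2$. If $r^2>3/2$, then $1.2<r<5/3$, and $\log r\ge2(r-1)/(r+1)$ gives $h_i\le(5-3r)/2.2$. On this interval $(5-3r)(2r-\frac32)^2$ is largest at $r=49/36$, where it is less than $1.4$. Since $1.4/2.2<2/3$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:c}]
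Monotonicity is immediate from~\eqref{eq:c}. For $0<a<a'$, multiplying $W$ by $a/a'$ shows that $c(a')\le(a'/a)c(a)$. This gives continuity on $(0,1]$. Continuity at $0$ holds because every matrix admissible for $0$ is admissible for some $a>0$. If $W$ is the adjacency matrix of a single edge, then $(t,t)$ is unstable for all $t>1$, so $c(1)\le e$. The two lemmas complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}

We raise the degrees of the graphs from Section~\ref{sec:hard} by adding vertices that are almost never occupied. Throughout, $\Delta$ is large, $\lambda\le1/4$, and
\[
t=\frac1{\sqrt{\Delta-1}},\qquad\Lambda=\frac2t+\nu .
\]
A \emph{gadget} is a graph $R$ of girth at least $g$ with two \emph{ports} $a,b$ at distance at least $g$ (possibly infinite), such that the ports have degree $\Delta-1$, all other vertices have degree $\Delta$, and
\[
A_R+\Lambda I\succeq t^{-1}(e_ae_a^{\mathsf T}+e_be_b^{\mathsf T}).
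\]
Since $2f_af_v\ge-f_a^2/t-tf_v^2$, joining a port to an outside vertex $v$ costs at most $tf_v^2$ in the quadratic form of $A+\Lambda I$. To \emph{attach} $R$ to $v$ means to join both ports to $v$. Summing over the configurations of $R$ then produces a factor $Z_R(\lambda)$ and multiplies the activity of $v$ by $q(R)$, the probability under $\mu_{R,\lambda}$ that both ports are unoccupied.

We obtain a useful value of $q(R)$ from the instability of the tree recursion. A similar mechanism is used to implement activities in~\cite{BGGS20}.

\begin{lemma}\label{lem:gadget}
There is a gadget $R$ with $q(R)\le(1+e^{-4}\lambda)^{-1}$.
\end{lemma}

\begin{proof}
We first construct one gadget. By (L1) and (L2), there are lifts $Y$ of $K_{\Delta+1}$ with arbitrarily large girth and $\lmin(A_Y)\ge-\Lambda+\nu/2$. Fix an edge $ab$ of $Y$. Approximating $1/(x+\Lambda)$ by polynomials on $[-\Lambda+\nu/2,\Delta]$ shows that, as the girth grows, the $\{a,b\}$ block of $(A_Y+\Lambda I)^{-1}$ converges to its value on the $\Delta$-regular tree. So the Schur complement of $A_Y+\Lambda I$ on $\{a,b\}$ converges to
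\[
\begin{pmatrix}\Lambda-(\Delta-1)\tau&1\\1&\Lambda-(\Delta-1)\tau\end{pmatrix},
\]
where $\tau<t$ is the smaller root of $\tau(\Lambda-(\Delta-1)\tau)=1$. The diagonal entries exceed $1/t$. Thus $R_0=Y-ab$ is a gadget when the girth is large.

Next we construct two gadgets with different values of $q$. Take a path on $\ell$ vertices with its ends as ports, and attach $\lfloor(\Delta-2)/2\rfloor$ copies of $R_0$ to each vertex. If $\Delta$ is odd, also join each path vertex to a new vertex carrying $(\Delta-1)/2$ copies of $R_0$. Such a vertex retains a coefficient at least $1/t$ in the quadratic form, as a port does. So each path vertex retains $\Lambda-(\Delta-2)t=1/t+t+\nu$.

For the $j$th edge from the nearer end, charge $c_j=\min(1,t+j\nu)$ to its outer endpoint and $1/c_j$ to its inner endpoint. For large $\ell$ the middle edges have $c_j=1$. The ends retain at least $1/t$, and $1/c_j+c_{j+1}\le1/t+t+\nu$, so we obtain a gadget. All its path vertices have the same effective activity $z>0$. If $Z_\ell$ is the partition function of the $\ell$-vertex path at activity $z$, then $1/q=Z_\ell/Z_{\ell-2}=z+Z_{\ell-1}/Z_{\ell-2}$. The ratios $Z_{\ell}/Z_{\ell-1}$ are the iterates of the injective map $\rho\mapsto1+z/\rho$ started from $1+z$, which is not a fixed point. Hence consecutive values of $\ell$ give different values of $q$.

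Finally we amplify this difference. Put $k=\lfloor(\Delta-1)/2\rfloor$ and $h(R)=-k\log q(R)$, which lies in $[0,2k\lambda]$. Given $R$, form a gadget $R'$ from two new ports, each with $k$ copies of $R$ attached. If $\Delta$ is even, also match the new ports to the two ports of a copy of $R_0$. With $h=h(R)$, $h'=h(R')$ and $x=\lambda e^{-h}$, we have
\[
h'=k\log(1+\alpha x+\beta x^2),
\]
where $\alpha\in[1,2]$ and $\beta\in[0,1]$ do not depend on $R$. This function of $h$ is decreasing, and $|dh'/dh|\ge h'/2$ because $(1+\lambda)^2\le2$. If every gadget had $h\ge4$, the operation would at least double the difference between any two values of $h$. That is impossible, as $h$ is bounded and not constant. So some gadget $R$ has $h(R)<4$, and then $1/q(R')\ge1+e^{-4}\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Lemma~\ref{lem:c0}, there is $W$ with $\lambda_*(W)<1$ and $\lmin(W)\ge-1-\eps/4$. Let $H$ be a graph from the proof of Theorem~\ref{thm:hard} for this $W$ and $\eta=\eps/4$. Its degrees are even, constant on parts, and $O_\eps(\sqrt\Delta)$. Also
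\[
\lmin(A_H)\ge-(1+\eps/2)/\lambda\ge-(2-\eps/2)\sqrt\Delta .
\]

Choose an integer $s\in[\Delta^{3/4},\Delta^{3/4}+2]$ with the parity of $\Delta$. We enlarge the base multigraph in Lemma~\ref{lem:realize}. For each color and each even $d\le\Delta/2$, add $\Delta-d$ new vertices joined to that color, and arrange them in disjoint cliques whose sizes lie in $[s,3s)$ and have the parity of $\Delta$. Such sizes are found by repeatedly removing two groups of size $s$. By (L1) and (L2) we may fix the lift so that it has all the earlier properties and each lifted clique has least eigenvalue at least $-6\sqrt s$.

To each part $i$ of $H$, add a copy $U_i$ of the lifted new vertices for its color and degree, with their edges. The resulting graph still maps locally injectively to the lift, so it has girth at least $g$. Each vertex of $H$ now has degree $\Delta$. Each vertex $u\in U=\bigcup_iU_i$ has one neighbor $\pi(u)$ in $H$, and its degree is less than $3s$ and has the parity of $\Delta$. Attach copies of the gadget $R$ from Lemma~\ref{lem:gadget} to $u$ until its degree is $\Delta$. This gives a $\Delta$-regular graph $G$ of girth at least $g$, whose size is at most a constant multiple of $|V(H)|$.

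Let $m$ be the number of gadgets. Each $u\in U$ has effective activity at most $\lambda(1+e^{-4}\lambda)^{-\Delta/4}$, so
\[
0\le\log Z_G(\lambda)-m\log Z_R(\lambda)-\log Z_H(\lambda)\le\Delta(1+e^{-4}\lambda)^{-\Delta/4}\,\lambda|V(H)| .
\]
Since $\lambda\ge1/(2\sqrt\Delta)$, the right side is at most $\xi\lambda|V(H)|/2$ for large $\Delta$. Hardness follows from~\eqref{eq:hard}.

It remains to show that $A_G+\Lambda I\succeq0$. Let a vector have restrictions $f$ to $H$ and $z$ to $U$. After paying for the gadgets, its quadratic form is at least
\begin{equation}\label{eq:form}
f^{\mathsf T}(A_H+\Lambda I)f+2\langle z,f\circ\pi\rangle+z^{\mathsf T}\bigl(A_{G[U]}+\sqrt{\Delta-1}\,I\bigr)z .
\end{equation}
Write $f=f_0+f_1$, where $f_0$ is constant and $f_1$ sums to zero on each part. Write $z=z_0+z_1$ in the same way with respect to the sets $U_i$. The map $f\mapsto f\circ\pi$ respects these decompositions and has norm at most $\sqrt\Delta$. Each lifted clique is regular of degree at least $s-1$, so
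\[
z^{\mathsf T}A_{G[U]}z\ge(s-1)\|z_0\|^2-6\sqrt s\,\|z\|^2 .
\]
Using Lemma~\ref{lem:realize}(b) for $f_1$, we find that~\eqref{eq:form} is at least $\sqrt\Delta$ times
\[
\Bigl(\frac\eps3\|f_0\|^2-2\|f_0\|\|z_0\|+\Delta^{1/4}\|z_0\|^2\Bigr)+\Bigl((2-o(1))\|f_1\|^2-2\|f_1\|\|z_1\|+(1-o(1))\|z_1\|^2\Bigr),
\]
where $o(1)\to0$ as $\Delta\to\infty$, uniformly in $\lambda$, $g$ and $\nu$. Both brackets are nonnegative for large $\Delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK00} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoret. Comput. Sci.}, 237, 2000.

\bibitem{ALO20} N.~Anari, K.~Liu, and S.~Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. In \emph{FOCS}, 2020.

\bibitem{BGGS20} I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg, and D.~\v{S}tefankovi\v{c}. Inapproximability of the independent set polynomial in the complex plane. \emph{SIAM J. Comput.}, 49, 2020.

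\bibitem{BC19} C.~Bordenave and B.~Collins. Eigenvalues of random lifts and polynomials of random permutation matrices. \emph{Ann. of Math.}, 190, 2019.

\bibitem{CCCYZ} X.~Chen, Z.~Chen, Z.~Chen, Y.~Yin, and X.~Zhang. Rapid mixing on random regular graphs beyond uniqueness. In \emph{FOCS}, 2025.

\bibitem{CFYZ21} X.~Chen, W.~Feng, Y.~Yin, and X.~Zhang. Rapid mixing of Glauber dynamics via spectral independence for all degrees. In \emph{FOCS}, 2021.

\bibitem{CL26} X.~Chen and K.~Liu. A spectral local-to-global principle for spin systems on graphs with girth at least five. arXiv:2608.25491, 2026.

\bibitem{CE22} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. In \emph{FOCS}, 2022.

\bibitem{CLV21} Z.~Chen, K.~Liu, and E.~Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. In \emph{STOC}, 2021.

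\bibitem{DFJ02} M.~Dyer, A.~Frieze, and M.~Jerrum. On counting independent sets in sparse graphs. \emph{SIAM J. Comput.}, 31, 2002.

\bibitem{EHSVY} C.~Efthymiou, T.~P. Hayes, D.~\v{S}tefankovi\v{c}, E.~Vigoda, and Y.~Yin. Convergence of MCMC and loopy BP in the tree uniqueness region for the hard-core model. \emph{SIAM J. Comput.}, 48, 2019.

\bibitem{EG24} A.~El~Alaoui and J.~Gaitonde. Bounds on the covariance matrix of the Sherrington--Kirkpatrick model. \emph{Electron. Commun. Probab.}, 29, 2024.

\bibitem{EKZ22} R.~Eldan, F.~Koehler, and O.~Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields}, 182, 2022.

\bibitem{Fri08} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 195, 2008.

\bibitem{GKK24} A.~Galanis, A.~Kalavasis, and A.~V. Kandiros. On sampling from Ising models with spectral constraints. In \emph{APPROX/RANDOM}, 2024.

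\bibitem{GSV16} A.~Galanis, D.~\v{S}tefankovi\v{c}, and E.~Vigoda. Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models. \emph{Combin. Probab. Comput.}, 25, 2016.

\bibitem{GJMPPS} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins, and L.~Schiller. A simple proof of rapid mixing on random regular graphs beyond uniqueness. arXiv:2606.27545, 2026.

\bibitem{GJR10} C.~Greenhill, S.~Janson, and A.~Ruci\'nski. On the number of perfect matchings in random lifts. \emph{Combin. Probab. Comput.}, 19, 2010.

\bibitem{Hay06} T.~P. Hayes. A simple condition implying rapid mixing of single-site dynamics on spin systems. In \emph{FOCS}, 2006.

\bibitem{KKO13} Y.~Kondratiev, T.~Kuna, and N.~Ohlerich. Spectral gap for Glauber type dynamics for a special class of potentials. \emph{Electron. J. Probab.}, 18, 2013.

\bibitem{Kun24} D.~Kunisky. Optimality of Glauber dynamics for general-purpose Ising model sampling and free energy approximation. In \emph{SODA}, 2024.

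\bibitem{Sly10} A.~Sly. Computational transition at the uniqueness threshold. In \emph{FOCS}, 2010.

\bibitem{SS14} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.}, 42, 2014.

\bibitem{Wei06} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{STOC}, 2006.

\end{thebibliography}

\end{document}
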